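\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the characterizations of global hyperbolicity for continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of S\"amann's theorem on spacetimes with continuous metrics. It characterizes
global hyperbolicity by the compactness of spaces of causal curves and by the existence of a Cauchy hypersurface, and
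it asserts that globally hyperbolic spacetimes are causally simple, are stably causal and contain maximal curves. The
central step produces a smooth Cauchy temporal function as a locally finite sum of Euclidean convolutions. The
stability of global hyperbolicity and a smooth splitting follow from it. No result of causality theory, smooth or
non-smooth, is assumed.
\end{abstract}

\section{Introduction}
Much of the usefulness of global hyperbolicity comes from the fact that it can be expressed in several ways. For a
spacetime $(M,g)$ whose metric is merely continuous, S\"amann proved that the following conditions are equivalent
(\cite[Theorems 3.2, 5.7 and 5.9]{Sae:16}):
\begin{enumerate}
 \item $(M,g)$ is globally hyperbolic, i.e., it is non-totally imprisoning and its causal diamonds are compact,
 \item $(M,g)$ is non-totally imprisoning and the space of causal curves between any two points is compact,
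 \item $(M,g)$ has a Cauchy hypersurface $S$.
\end{enumerate}
He also proved that in this case the causal relation is closed, some smooth metric with strictly wider lightcones is
globally hyperbolic (so $g$ is stably causal), $M$ is homeomorphic to $\R\times S$, and any two causally related
points are joined by a curve of maximal Lorentzian length (\cite[Propositions 3.3 and 6.4, Theorems 4.5 and
5.9]{Sae:16}). The purpose of this article is to give a simpler proof of all these statements.
\bigskip

The difficult part is to pass from the first condition to stability and to a Cauchy hypersurface. Several routes are
known.

S\"amann works with the smooth approximating metrics of Chru\'sciel and Grant (\cite{CG:12}). He widens the
lightcones on a compact set, iterates this to obtain stable causality, and uses a second exhaustion to obtain a
wider smooth globally hyperbolic metric. The Cauchy hypersurface is then supplied by Geroch's theorem
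(\cite{Ger:70}).

Fathi and Siconolfi (\cite{FS:12}) had constructed smooth Cauchy time functions for continuous cone structures with
methods from weak KAM theory. Stable causality is part of their definition of global hyperbolicity.

Bernard and Suhr (\cite[Theorem 3]{BS:18}) showed that a globally hyperbolic closed cone field admits a smooth
function $\tau$ with $d\tau(v)\geq |v|$ on the cones, where the norm is that of a complete Riemannian metric. They
observed that stability and the splitting follow quickly. This is the work closest to ours, and we adopt its order
of deduction. Their $\tau$ comes from a Conley theory for cone fields, which involves enlargements of the cones,
trapping domains, the smoothing of these domains and the Lyapunov functions attached to them.

Minguzzi (\cite{Min:19}) obtained such functions for closed cone structures by combining a proof of stability, an
average of volume functions on $M\times\R$ and a smoothing theorem for anti-Lipschitz functions. His earlier short
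construction of steep time functions (\cite{Min:16}) concerns $\mathcal{C}^3$-metrics. It relies on Geroch's
splitting and, through the differentiability of volume functions, on the exponential map.
\bigskip

Here $\tau$ is constructed in about one page (Lemma \ref{lem-key} and Theorem \ref{thm-steep}), with a limit curve
lemma as the only preparation. We embed $M$ in $\R^N$ and allow curves to leave $M$ slightly, while their velocities
are causal vectors at nearby points of $M$. A supremum over such curves is monotone along short straight segments,
and a convolution in $\R^N$ preserves this with no error term. Hence there are no local smoothings to patch, and the
supremum need not even be continuous. A penalty on the initial point makes it vanish on a prescribed compact set.
Because of this, each summand of $\tau$ has to be monotone only on a compact set, and no global widening of the cones
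is needed before $\tau$ is known.

What is new is this construction. Its ingredients have precedents. Optimizing over the curves of a perturbed system
and then smoothing is the strategy of \cite{FS:12} and of converse Lyapunov theory (\cite{CLS:98,TP:00}). Perturbing
the base point so that an inequality survives convolution is the idea behind Krylov's ``shaking of the coefficients''
(\cite{Kry:00}). Locally finite sums with recursively chosen large coefficients appear in \cite{Min:16} and
\cite[Proposition 2.4]{BS:20}. The remaining implications use known ideas, which are credited where they occur.
Everything is proved here from standard analysis and differential topology.
\bigskip

The article is organized as follows. After fixing conventions, we prove the limit curve lemma in Section
\ref{sec-lim}. In Section \ref{sec-gh} we reduce the first two conditions above to a bound on lengths and deduce
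causal simplicity. Section \ref{sec-stab} contains the construction of $\tau$ and the stability results. Cauchy
hypersurfaces and the splitting are treated in Section \ref{sec-chs}, and maximal curves in Section \ref{sec-max}.

\subsection*{Preliminaries}
Throughout, $M$ is a connected smooth manifold (Hausdorff, second countable, without boundary) and $g$ is a
continuous, time-oriented Lorentzian metric of signature $(-,+,\dots,+)$. By Whitney's embedding theorem we may assume
that $M$ is a smooth submanifold and a closed subset of some $\R^N$. We write $|\cdot|$ for the Euclidean norm, $h$
for the induced complete Riemannian metric on $M$, and $(A)_\eps$ for the open $\eps$-neighborhood of a set $A$
\emph{in $\R^N$}. Unless we say otherwise, \emph{length} means Euclidean length.

\begin{defi}
A \emph{causal curve} is a locally Lipschitz map from an interval to $M$ whose derivative is almost everywhere a
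non-zero future directed causal vector. It is \emph{future (past) inextendible} if it has no limit at the upper
(lower) end of its interval, and \emph{inextendible} if both hold. The spacetime is \emph{non-totally imprisoning} if
no compact set contains a future or past inextendible causal curve.
\end{defi}

We admit \emph{trivial} curves, whose interval is a point. As usual, $p\leq q$ means that there is a causal curve
from $p$ to $q$, the sets $J^\pm$ are the corresponding futures and pasts, and $J(p,q):=J^+(p)\cap J^-(q)$. A causal
curve remains causal when parametrized by arclength. Since $M$ is closed in $\R^N$, an inextendible end has infinite
length. Statements obtained by reversing the time orientation will be used without separate proof.

For $x\in M$ let $C_x\subseteq T_xM\subseteq\R^N$ be the set of future directed causal vectors of norm one, and let
$D_x$ be its convex hull. Then $D_x$ is compact and consists of \emph{non-zero} future directed causal vectors. Its
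closed $\eta$-neighborhood $D_x^\eta$ in $\R^N$ is compact and convex. By the continuity of $g$ and of the time
orientation, $\{(x,v):v\in C_x\}$ is closed in $M\times S^{N-1}$. Therefore, for every $x\in M$ and $\eta>0$ there is
an $r>0$ such that
\begin{equation}\label{eq-usc}
 D_y\subseteq D_x^\eta\qquad\text{for all } y\in M \text{ with } |y-x|<r\,.
\end{equation}

\begin{lem}\label{lem-inext}
A Lipschitz curve $\gamma\colon[0,\infty)\to M$ with $\dot\gamma(t)\in D_{\gamma(t)}$ almost everywhere is a future
inextendible causal curve.
\end{lem}
\begin{pr}
The curve is clearly causal. Suppose that $\gamma(t)\to x$ and choose $\eta>0$ with $0\notin D_x^\eta$. By
\eqref{eq-usc}, the mean value $\int_t^{t+1}\dot\gamma=\gamma(t+1)-\gamma(t)$ lies in $D_x^\eta$ for large $t$. But it
tends to $0$, a contradiction.
\end{pr}

Using a partition of unity, fix a smooth future directed timelike vector field $X$ with $|X|=1$. Its flow $\phi_t$ is
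complete, and its orbits are inextendible by Lemma \ref{lem-inext}. Attaching a half-orbit at an endpoint of a causal
curve thus makes the curve inextendible at that end.

\begin{lem}\label{lem-open}
If $q=\phi_t(p)$ with $t>0$, then $J^+(p)$ is a neighborhood of $q$ and $J^-(q)$ is a neighborhood of $p$.
\end{lem}
\begin{pr}
Let $c\colon[0,\delta]\to M$ be a final piece of the orbit from $p$ to $q$ that lies in a chart. In this chart replace
it by $s\mapsto c(s)+\frac{s}{\delta}(q'-q)$. For $q'$ near $q$ the new piece is $\mathcal{C}^1$-close to $c$, hence
future directed timelike, and it ends at $q'$. The second claim is the time reverse of the first.
\end{pr}

\section{Limits of almost causal curves}\label{sec-lim}
The following curves replace the causal curves of approximating metrics.

\begin{defi}
Let $K\subseteq M$ be closed and $\eps>0$. An \emph{$\eps$-curve over $K$} is a Lipschitz curve
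$\gamma\colon[0,\ell]\to(K)_\eps$, $0\leq\ell<\infty$, for which there is a $\delta<\eps$ with the following property:
for almost every $t$ there is a $y\in K$ such that
\begin{equation*}
 |\gamma(t)-y|\leq\delta\qquad\text{and}\qquad\dot\gamma(t)\in C_y\,.
\end{equation*}
\end{defi}

Such a curve has unit speed, so its length is $\ell$. Concatenations of $\eps$-curves over $K$ are again
$\eps$-curves over $K$, and so are all sufficiently small translates $\gamma+z$ $(z\in\R^N)$ of a given one. A causal
curve $[0,\ell]\to K$ parametrized by arclength is an $\eps$-curve over $K$ for every $\eps$, so the next lemma applies
in particular to causal curves. Its proof is the usual convexity argument for differential inclusions (cf.\
\cite{AC:84}).

\begin{lem}\label{lem-limit}
Let $K\subseteq M$ be closed, let $\eps_n\to0$, and let $\gamma_n$ be $\eps_n$-curves over $K$ of length $\ell_n$ with
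bounded initial points. Extend $\gamma_n$ constantly beyond $\ell_n$. Then, along a subsequence,
$\ell_n\to\ell\in[0,\infty]$ and $\gamma_n$ converges locally uniformly to a curve $\gamma\colon[0,\infty)\to K$.
Moreover:
\begin{enumerate}
 \item If $\ell<\infty$, then the convergence is uniform, $\gamma$ is causal on $[0,\ell]$ and constant afterwards,
 and $\gamma_n(\ell_n)\to\gamma(\ell)$.
 \item If $\ell=\infty$, then $\gamma$ is a future inextendible causal curve.
\end{enumerate}
\end{lem}
\begin{pr}
The Arzel\`a--Ascoli theorem gives the subsequence and a $1$-Lipschitz limit, which lies in $K$ since $K$ is closed.
In view of Lemma \ref{lem-inext}, all claims follow once we show that $\dot\gamma(t)\in D_{\gamma(t)}$ at every
$t\in(0,\ell)$ where $\gamma$ is differentiable.

Put $x:=\gamma(t)$, let $\eta>0$, take $r$ as in \eqref{eq-usc}, and let $0<s<\min(r,\ell-t)$. For large $n$ we have
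$t+s<\ell_n$ and $\eps_n+s+|\gamma_n(t)-x|<r$, so $\dot\gamma_n\in D_x^\eta$ almost everywhere on $[t,t+s]$. Hence the
mean value $(\gamma_n(t+s)-\gamma_n(t))/s$ lies in the closed convex set $D_x^\eta$. Now let $n\to\infty$, then
$s\to0$, and finally $\eta\to0$.
\end{pr}

For causal curves the following consequence is \cite[Lemma 2.7]{Sae:16}, where the argument is attributed to
Minguzzi.

\begin{cor}\label{cor-bound}
Let $(M,g)$ be non-totally imprisoning and $K\subseteq M$ compact. Then there is a $T>0$ such that, for all
sufficiently small $\eps$, every $\eps$-curve over $K$ has length at most $T$. In particular, this bound holds for
causal curves in $K$.
\end{cor}
\begin{pr}
Otherwise there are $\eps_n$-curves over $K$ with $\eps_n\to0$ and $\ell_n\to\infty$. Lemma \ref{lem-limit} then gives
a future inextendible causal curve in $K$.
\end{pr}

\section{Global hyperbolicity}\label{sec-gh}
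We use the definitions of \cite{Sae:16}.

\begin{defi}
A spacetime is \emph{globally hyperbolic} if it is non-totally imprisoning and $J(p,q)$ is compact for all $p,q\in M$.
\end{defi}

Let $C(p,q)$ be the set of causal curves from $p$ to $q$, up to orientation preserving reparametrization. Its topology
has as a basis the sets $O(U)$ of curves with image in $U$, where $U\subseteq M$ is open. Since images are compact, it
suffices to take finite unions $U$ of members of a countable basis of $M$. So $C(p,q)$ is second countable, and it is
compact as soon as it is sequentially compact.

All equivalences will pass through the following condition:
\begin{equation}\label{eq-star}\tag{$*$}
 \begin{gathered}
 \text{for every compact $A\subseteq M$, the causal curves with}\\
 \text{both endpoints in $A$ have uniformly bounded length.}
 \end{gathered}
\end{equation}
If it holds, these curves also stay in a bounded, hence relatively compact, subset of $M$.

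\begin{thm}\label{thm-gh}
The following are equivalent:
\begin{enumerate}
 \item[(i)] $(M,g)$ is globally hyperbolic.
 \item[(ii)] $(M,g)$ satisfies \eqref{eq-star}.
 \item[(iii)] $(M,g)$ is non-totally imprisoning and $C(p,q)$ is compact for all $p,q\in M$.
\end{enumerate}
\end{thm}
\begin{pr}
(i)$\Rightarrow$(ii): By Lemma \ref{lem-open}, a compact set $A$ is covered by finitely many sets $J^+(p_i)$, and also
by finitely many sets $J^-(q_j)$. Every causal curve with endpoints in $A$ lies in the compact set
$\bigcup_{i,j}J(p_i,q_j)$, and Corollary \ref{cor-bound} applies.

(ii)$\Rightarrow$(iii): A future or past inextendible causal curve has arbitrarily long subarcs, so by \eqref{eq-star}
it cannot lie in a compact set. A sequence in $C(p,q)$ has bounded lengths. After parametrization by arclength, Lemma
\ref{lem-limit} gives a subsequence converging uniformly to some $\gamma\in C(p,q)$. This subsequence eventually lies
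in every $O(U)$ that contains $\gamma$. Thus $C(p,q)$ is compact.

(iii)$\Rightarrow$(i): The set $J(p,q)$ is the union of the images of the curves in $C(p,q)$. Given an open cover of
$J(p,q)$, let $U$ range over the finite unions of its members. The sets $O(U)$ cover $C(p,q)$, so finitely many of
them do, and the corresponding sets $U$ cover $J(p,q)$.
\end{pr}

\begin{rem}
In \cite{Sae:16} one also finds the uniform closure $\tilde C(p,q)$ of the causal curves $[0,1]\to M$ from $p$ to $q$
that have constant speed for a given complete Riemannian metric. It can replace $C(p,q)$ in (iii). Indeed, under
\eqref{eq-star} these curves stay in a compact set and are equi-Lipschitz, so $\tilde C(p,q)$ is compact. Conversely,
compactness of $\tilde C(p,q)$ makes $J(p,q)$ relatively compact, which suffices for the proof of
(i)$\Rightarrow$(ii).
\end{rem}

Causal simplicity is now immediate.

\begin{prop}\label{prop-closed}
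If $(M,g)$ is globally hyperbolic, then the relation $\leq$ is closed, and $J^+(K_1)\cap J^-(K_2)$ is compact for all
compact $K_1,K_2\subseteq M$.
\end{prop}
\begin{pr}
Let $p_n\leq q_n$, $p_n\to p$ and $q_n\to q$. By \eqref{eq-star}, causal curves from $p_n$ to $q_n$ have bounded
lengths, so Lemma \ref{lem-limit} gives a causal curve from $p$ to $q$. It follows that $J^+(K_1)\cap J^-(K_2)$ is
closed, and by \eqref{eq-star} it is bounded.
\end{pr}

\section{Temporal functions and stability}\label{sec-stab}
We come to the central step. The case $A=\emptyset$, $B=K$ of the next lemma is a version of a result of Sullivan
(\cite{Sul:76}, see also the discussion in \cite{BS:18}). The vanishing on $A$ is what will allow us to sum the
resulting functions.

\begin{lem}\label{lem-key}
Let $(M,g)$ be non-totally imprisoning and let $A,B$ be compact subsets of a compact set $K\subseteq M$. Assume that
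no causal curve with both endpoints in $A$ meets $B$. Then there is a smooth function $f\colon M\to\R$ with $f=0$ on
$A$ and
\begin{equation*}
 df(v)\geq\one_B(x)\qquad\text{for all } x\in K,\ v\in C_x\,,
\end{equation*}
where $\one_B$ is the indicator function of $B$.
\end{lem}
\begin{pr}
All $\eps$-curves in this proof are over $K$. There are $T>0$ and $\eps>0$ such that
\begin{enumerate}
 \item[(a)] every $\eps$-curve has length at most $T$,
 \item[(b)] no $\eps$-curve with both endpoints in $(A)_\eps$ meets $(B)_\eps$.
\end{enumerate}
Indeed, Corollary \ref{cor-bound} gives a $T$ for which (a) holds for all small $\eps$. If (b) failed along a sequence
$\eps_n\to0$, the first case of Lemma \ref{lem-limit} would give a causal curve that has both endpoints in $A$ and
meets $B$.

To an $\eps$-curve $\gamma$ of length $\ell$ we assign the time it spends near $B$, less a penalty if it does not start
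near $A$:
\begin{equation*}
 w(\gamma):=\int_0^\ell\one_{(B)_\eps}(\gamma(t))\,dt\;-\;
 \begin{cases}0&\text{if }\gamma(0)\in(A)_\eps\,,\\ T&\text{otherwise.}\end{cases}
\end{equation*}
For $x\in(K)_\eps$ set
\begin{equation*}
 u(x):=\sup\{w(\gamma):\gamma\text{ is an $\eps$-curve ending at }x\}\,.
\end{equation*}
The trivial curve at $x$ is admissible, and $|u|\leq T$ by (a). We need three further properties of $u$.

First, $u=0$ on $(A)_\eps$. For if $\gamma$ ends in $(A)_\eps$, then either it also starts there, as the trivial curve
does, and $w(\gamma)=0$ by (b), or it starts elsewhere, and $w(\gamma)\leq0$ by (a).

Second, $u$ is lower semi-continuous and hence measurable. Indeed, if $\gamma$ ends at $x$, then for small $z\in\R^N$
the translate $\gamma+z$ is an $\eps$-curve ending at $x+z$. Since $(A)_\eps$ and $(B)_\eps$ are open, Fatou's lemma
gives
\begin{equation*}
 \liminf_{z\to0}u(x+z)\geq\liminf_{z\to0}w(\gamma+z)\geq w(\gamma)\,,
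\end{equation*}
and we take the supremum over $\gamma$.

Third, let $x\in K$, $v\in C_x$, $|z|<\eps/2$ and $0<t<\eps/2$. The segment $s\mapsto x-z+sv$, $0\leq s\leq t$, is an
$\eps$-curve (take $y=x$ and $\delta=|z|+t$), and it lies in $(B)_\eps$ if $x\in B$. Appending it to the $\eps$-curves
that end at $x-z$ shows that
\begin{equation}\label{eq-mono}
 u(x+tv-z)\geq u(x-z)+t\,\one_B(x)\,.
\end{equation}

Now extend $u$ by zero to $\R^N$, and let $\rho\geq0$ be a smooth function on $\R^N$ with integral one and support in
$\{|z|<\eps/2\}$. The convolution $f:=u*\rho$ is smooth on $\R^N$ and vanishes on $A$. Integrating \eqref{eq-mono}
against $\rho(z)\,dz$ yields $f(x+tv)\geq f(x)+t\,\one_B(x)$. Letting $t\to0$ gives $df(v)\geq\one_B(x)$, so the
restriction of $f$ to $M$ is as required.
\end{pr}

We have no control of $f$ outside $K$. In the following sum, the negative contributions this may cause are outweighed
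by later terms. The statement is due to Bernard and Suhr (\cite[Theorem 3]{BS:18}).

\begin{thm}\label{thm-steep}
The spacetime $(M,g)$ is globally hyperbolic if and only if there is a smooth function $\tau\colon M\to\R$ such that
\begin{equation}\label{eq-steep}
 d\tau(v)\geq|v|\qquad\text{for every future directed causal vector } v\,.
\end{equation}
\end{thm}
\begin{pr}
If $\tau$ exists, a causal curve from $p$ to $q$ has length at most $\tau(q)-\tau(p)$. So \eqref{eq-star} holds and
Theorem \ref{thm-gh} applies.

Conversely, assume \eqref{eq-star}. Put $A_0:=\emptyset$ and $A_n:=\{x\in M:|x|\leq n\}$ for $n\geq1$. Choose radii
$0=r_0<r_1<r_2<\dots$ with $r_n\geq n$ such that every causal curve with both endpoints in $A_n$ stays in
$\{|x|<r_n\}$. Let $f_n$ be given by Lemma \ref{lem-key} for $A_n$ and
\begin{equation*}
 B_n:=\{x\in M:r_n\leq|x|\leq r_{n+1}\}\,,\qquad K_n:=\{x\in M:|x|\leq r_{n+1}\}\,.
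\end{equation*}
On the compact set $\{(x,v):x\in B_n,\ v\in C_x\}$ we have $df_n\geq1$, while $df_0,\dots,df_{n-1}$ are bounded. So we
can choose constants $c_n>0$ recursively such that
\begin{equation*}
 \sum_{k=0}^n c_k\,df_k(v)\geq1\qquad\text{for all } x\in B_n,\ v\in C_x\,.
\end{equation*}
Since $f_k=0$ on $A_k$, the sum $\tau:=\sum_{k\geq0}c_kf_k$ is locally finite, hence smooth. For $x\in B_n$, $v\in C_x$
and $k>n$ we have $df_k(v)\geq0$, because $B_n\subseteq K_k$. Thus $d\tau(v)\geq1$. The sets $B_n$ cover $M$, so
\eqref{eq-steep} follows.
\end{pr}

In particular, a globally hyperbolic spacetime has no non-trivial closed causal curve. It is also strongly causal,
since by \eqref{eq-steep} a causal curve with both endpoints close to a given point is short.

We write $g\prec g'$ if every non-zero $g$-causal vector is $g'$-timelike. The spacetime is \emph{stably causal} if
some Lorentzian metric $g'\succ g$ has no non-trivial closed causal curve. As in \cite{BS:18}, stability comes from
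the room left in \eqref{eq-steep}. We only have to fit a smooth metric into this room.

\begin{thm}\label{thm-stab}
If $(M,g)$ is globally hyperbolic, then so is $(M,g')$ for some smooth Lorentzian metric $g'\succ g$. In particular,
$(M,g)$ is stably causal.
\end{thm}
\begin{pr}
Take $\tau$ as in \eqref{eq-steep} and put $V_x:=\{v\in T_xM:|v|=1,\ |d\tau(v)|\leq\frac12\}$. Let $Q_x$ be the convex
set of symmetric bilinear forms $b$ on $T_xM$ with
\begin{equation*}
 b(v,v)<0\quad\text{for } v\in C_x\,,\qquad b(v,v)>0\quad\text{for } v\in V_x\,.
\end{equation*}
By \eqref{eq-steep} the compact set $V_x$ consists of $g$-spacelike vectors, so $g_x-\delta h_x\in Q_x$ for small
$\delta>0$. Any smooth symmetric extension of this form lies in $Q_y$ for $y$ near $x$, because $\bigcup_yC_y$ and
$\bigcup_yV_y$ are closed in the unit sphere bundle. A partition of unity therefore gives a smooth $g'$ with
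$g'_x\in Q_x$ for all $x$.

This tensor is positive definite on the hyperplanes $\ker d\tau$ and negative on the $g$-causal vectors. So it is a
Lorentzian metric with $g'\succ g$, and we time-orient it by $X$. Its future causal cone at $x$ is connected, contains
$X(x)$ and does not meet $V_x$. Hence $d\tau(v)>|v|/2$ on this cone. Now apply Theorem \ref{thm-steep} to $g'$ and
$2\tau$.
\end{pr}

\section{Cauchy hypersurfaces}\label{sec-chs}
As in \cite{Sae:16}, neither regularity nor closedness is part of the definition.

\begin{defi}
A \emph{Cauchy hypersurface} is a set $S\subseteq M$ such that every inextendible causal curve lies in $S$ for exactly
one value of its parameter.
\end{defi}

Existence and the splitting are read off from $\tau$, as in \cite{BS:18}.

\begin{thm}\label{thm-split}
Let $(M,g)$ be globally hyperbolic and let $\tau$ be as in Theorem \ref{thm-steep}. Then every level set of $\tau$ is
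a smooth Cauchy hypersurface, and $M$ is diffeomorphic to $\R\times S_0$, where $S_0:=\tau^{-1}(0)$.
\end{thm}
\begin{pr}
An inextendible causal curve $\gamma$ parametrized by arclength is defined on $\R$ and satisfies
$(\tau\circ\gamma)'\geq1$ almost everywhere. So the locally Lipschitz function $\tau\circ\gamma$ takes every real value
exactly once. The level sets are smooth since $d\tau\neq0$.

The vector field $X/d\tau(X)$ has norm at most one, so its flow $\psi_t$ is complete, and
$\tau\circ\psi_t=\tau+t$. Hence $(t,x)\mapsto\psi_t(x)$ is a diffeomorphism $\R\times S_0\to M$, with inverse
$x\mapsto(\tau(x),\psi_{-\tau(x)}(x))$.
\end{pr}

For the converse we bound separately the lengths before and after the crossing of $S$, following the idea of
\cite[Proposition 2.2]{BS:20}.

\begin{thm}\label{thm-chs}
If $(M,g)$ has a Cauchy hypersurface $S$, then it is globally hyperbolic.
\end{thm}
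\begin{pr}
Let $M^+$ be the set of final points of non-trivial causal curves starting on $S$, and $M^-$ the set of initial points
of non-trivial causal curves ending on $S$. A causal curve on a compact interval can be prolonged to an inextendible
one, so it meets $S$ at most once. Hence $M^-$, $S$ and $M^+$ are pairwise disjoint. An inextendible causal curve lies
in $M^-$ before it meets $S$ and in $M^+$ afterwards.

Applying this to the orbit of $X$ through a point $q\in M^+$ gives $q=\phi_t(p)$ with $p\in S$ and $t>0$. By Lemma
\ref{lem-open}, $J^+(p)\setminus\{p\}\subseteq M^+$ is a neighborhood of $q$. So $M^+$ is open, and likewise $M^-$.

Let $A\subseteq M$ be compact. The causal curves that start in $A$ and avoid $M^+$ have bounded length. Otherwise
Lemma \ref{lem-limit}, with $K=M\setminus M^+$, would give a future inextendible causal curve avoiding $M^+$. This is
impossible, since its prolongation to the past is inextendible and so eventually stays in $M^+$. By time reversal, the
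causal curves that end in $A$ and avoid $M^-$ have bounded length too.

A causal curve with both endpoints in $A$ is of one of these two kinds, or is cut by $S$ into one piece of each kind.
Thus \eqref{eq-star} holds, and Theorem \ref{thm-gh} applies.
\end{pr}

\begin{cor}\label{cor-chs}
Every Cauchy hypersurface $S$ is a closed, acausal topological hypersurface, and $M$ is homeomorphic to $\R\times S$.
\end{cor}
\begin{pr}
We saw above that no causal curve meets $S$ twice. By Theorems \ref{thm-chs} and \ref{thm-split} we may identify $M$
with $\R\times S_0$. Each line $\R\times\{x\}$ is an inextendible causal curve, so it meets $S$ in a single point
$(\theta(x),x)$. The sets $\{(t,x):t>\theta(x)\}=M^+$ and $\{(t,x):t<\theta(x)\}=M^-$ are open. Hence $\theta$ is
continuous, and $S$ is its graph.
\end{pr}

\section{Maximal curves}\label{sec-max}
The Lorentzian length of a causal curve is $L(\gamma):=\int\sqrt{-g(\dot\gamma,\dot\gamma)}\,dt$. We use Minguzzi's
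product trick (\cite{Min:19}) and record $L$ in an additional coordinate. Then Lemma \ref{lem-limit} takes the place
of a semi-continuity theorem.

\begin{thm}\label{thm-max}
Let $(M,g)$ be globally hyperbolic and $p\leq q$. Then $L$ attains a finite maximum on $C(p,q)$.
\end{thm}
\begin{pr}
Consider the spacetime $M\times\R\subseteq\R^{N+1}$ with the metric $g+dz^2$, time-oriented by $(X,0)$. A vector
$(v,a)$ is non-zero and future directed causal if and only if $v$ is and $|a|\leq\sqrt{-g(v,v)}$.

By \eqref{eq-star} the curves in $C(p,q)$ have bounded length and stay in a compact set, on which
$|g(v,v)|\leq c|v|^2$ for some $c$. So $d:=\sup_{C(p,q)}L$ is finite. Choose $\gamma_n\in C(p,q)$, parametrized by
arclength, with $L(\gamma_n)\to d$. The lifts $t\mapsto(\gamma_n(t),L(\gamma_n|_{[0,t]}))$ are causal curves of bounded
length from $(p,0)$ to $(q,L(\gamma_n))$. Reparametrize them by arclength and apply Lemma \ref{lem-limit} in
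$M\times\R$. This gives a causal curve $(\gamma,z)$ from $(p,0)$ to $(q,d)$. Then $\gamma\in C(p,q)$ and
$d=\int\dot z\,dt\leq L(\gamma)$.
\end{pr}

\section{Conclusion}
Theorems \ref{thm-gh}, \ref{thm-split} and \ref{thm-chs} show that the three conditions of the introduction are
equivalent for every continuous metric. They imply causal simplicity (Proposition \ref{prop-closed}), stable causality
and the existence of a wider smooth globally hyperbolic metric (Theorem \ref{thm-stab}), the splitting (Theorem
\ref{thm-split} and Corollary \ref{cor-chs}) and the existence of maximal curves (Theorem \ref{thm-max}). This is the
main theorem of \cite{Sae:16} under its original hypotheses.

For smooth metrics the same argument proves Geroch's splitting theorem (\cite{Ger:70}) and the existence of smooth
Cauchy temporal functions, due to Bernal and S\'anchez (\cite{BS:05}), since neither was used.

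\end{document}
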